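\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{A Short Proof of the Capacity of Private Linear Computation for Noncolluding Coded Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private linear computation (PLC), a user retrieves one of $\mu$ linear combinations of $f$ messages from $n$ noncolluding databases, and no database may learn which one. Obead, Lin, Rosnes, and Kliewer proved that, for a large class of $[n,k]$ linear storage codes, the PLC capacity is $(1-k/n)/(1-(k/n)^r)$, where $r$ is the rank of the candidate combinations. Their scheme, like that of Sun and Jafar for replicated databases, relies on an index assignment, a sign assignment, and the removal of redundant queries. We give a short, self-contained proof of the same theorem that uses none of these steps. Each database answers with sums of wedge products in the exterior algebra of $\F^r$. Recovery then follows from one identity, and privacy holds because every query is a uniformly random matrix of full row rank. The proof is valid over every finite field, and it lowers the exponent in the message length from $\mu$ to $r$.
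\end{abstract}

\section{Introduction}
\label{sec:intro}

Private information retrieval (PIR), introduced by Chor \emph{et al.}~\cite{CGKS}, lets a user download one of $f$ messages without disclosing its index to any single database. The largest possible ratio of message size to download size, called the capacity, was determined by Sun and Jafar for replicated databases~\cite{SJ-PIR}, and by Banawan and Ulukus for distributed storage systems (DSSs) that use a maximum distance separable (MDS) code~\cite{BU}. Kumar \emph{et al.}~\cite{KLRG} attained the same rate with a wider class of linear codes, the \emph{MDS-PIR capacity-achieving codes}, and Lin \emph{et al.}~\cite{LKRG} proved the matching converse.

Private linear computation (PLC) replaces the desired message by one of $\mu$ candidate linear combinations. For replicated databases, Sun and Jafar~\cite{SJ-PC} showed that this does not lower the capacity. The case of two databases and binary coefficients was also solved by Mirmohseni and Maddah-Ali~\cite{MM}. Obead and Kliewer~\cite{OK} treated MDS-coded storage. Finally, Obead, Lin, Rosnes, and Kliewer~\cite{OLRK18}, \cite[Thm.~4]{OLRK} determined the PLC capacity for every MDS-PIR capacity-achieving code. This last theorem is our subject. The results of~\cite{OLRK} on polynomials of higher degree are separate and are not considered here.

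The difficulty of the theorem lies in achievability. The scheme of~\cite{OLRK} treats the $\mu$ candidates as separate messages and builds sums of their symbols by means of five algorithms. It then gives the symbols signs by a four-step rule, proves that some of the signed sums are redundant, and shows that the signs do not betray the desired index. For the last two points it appeals to the computations in~\cite[Secs.~V-B and VI-B]{SJ-PC}. To our knowledge, every earlier proof for general $n$ and $q$ takes this route, even for replicated databases. The later multi-message scheme of Gholami \emph{et al.}~\cite{Gholami} changes the sign rule, but it too assigns indices and signs and then removes redundancy.

Related constructions occur outside PIR. Alternating signs are used in cache-aided retrieval of linear functions~\cite{Wan}, and their role there is analyzed in~\cite{MT}. For regenerating codes, Duursma, Li, and Wang~\cite{DLW} used exterior algebra to replace the bookkeeping of indices and orderings. We put it to a similar use for PLC. Our contributions are the following.
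\begin{itemize}
\item We give a capacity-achieving scheme in which the databases work only with $r$ basis functions, where $r$ is the rank of the candidates, and answer with wedge products. The wedge product does not depend on a basis. The user can therefore decode in a basis adapted to the desired function, whichever function that is. No redundant symbol is ever requested, and decoding rests on the single identity~\eqref{eq:key}.
\item We reduce privacy to the statement that a block diagonal matrix with invertible blocks is invertible. No correspondence between the queries for different functions has to be constructed.
\item We obtain message length $k\nu^r$ in place of the $k\nu^\mu$ of~\cite{OLRK}, where $\nu$ is a parameter of the code. The number of candidates $\mu$ can be exponential in $r$.
\end{itemize}
Several ingredients are inherited. The organization in rounds, with interference from one round serving as side information in the next, comes from~\cite{SJ-PIR,SJ-PC}. The use of information sets and the multiplicities in~\eqref{eq:m} come from~\cite{BU,KLRG,OLRK}. Mixing symbols by random invertible matrices was used for colluding databases in~\cite{SJ-TPIR}. The converse is the argument of~\cite{BU,LKRG,OLRK}, arranged so that Shearer's lemma is not needed.

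Section~\ref{sec:prelim} gives the model and the facts about exterior algebra that we use. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:plc} presents the scheme and completes the proof. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $[a]=\{1,\ldots,a\}$ and $[a:b]=\{a,\ldots,b\}$, and we set $0^0=1$. For an index set $\mathcal{S}$, the symbols $Y_{\mathcal{S}}$ and $X^{\mathcal{S}}$ denote the families $(Y_j)_{j\in\mathcal{S}}$ and $(X^{(v)})_{v\in\mathcal{S}}$. Entropy $\HH$ is measured in $q$-ary units, and $\sim$ denotes equality in distribution. Throughout, $\mathscr{C}$ is an $[n,k]$ linear code over $\F$ whose generator matrix $(g_{h,j})$ has columns $g_1,\ldots,g_n$. A set $\cI\subseteq[n]$ is an \emph{information set} if $(g_j)_{j\in\cI}$ is a basis of $\F^k$.

\subsection{Problem Statement and System Model}

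We use the model of~\cite{OLRK}. The messages $W^{(1)},\ldots,W^{(f)}$ are independent, uniformly random $\beta\times k$ matrices over $\F$, so each has $L=\beta k$ symbols. We call the row indices $s\in[\beta]$ \emph{stripes}. Database $j\in[n]$ stores
\[
C_j=\bigl(W^{(1)}g_j,\ldots,W^{(f)}g_j\bigr).
\]
A public $\mu\times f$ matrix $V$ over $\F$, with rank $r$ and no zero row,\footnote{This is also assumed in~\cite{OLRK}, where every linear candidate has entropy $L$.} defines the candidates
\[
X^{(v)}=\sum_{i=1}^{f}V_{v,i}W^{(i)},\qquad v\in[\mu].
\]
We number them so that the first $r$ rows of $V$ are linearly independent. Then $X^{(1)},\ldots,X^{(r)}$ are independent and uniform, and every candidate is a linear combination of them.

To retrieve $X^{(v)}$, the user draws queries $Q^{(v)}_{[n]}$ independently of the messages. Database $j$ receives $Q_j^{(v)}$ and returns an answer $A_j^{(v)}$, which is a function of $(Q_j^{(v)},C_j)$. For all $v,v'\in[\mu]$ and $j\in[n]$, we require
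\begin{align}
\text{[Privacy]}\qquad&\bigl(Q_j^{(v)},A_j^{(v)},X^{[\mu]}\bigr)\sim\bigl(Q_j^{(v')},A_j^{(v')},X^{[\mu]}\bigr),\label{eq:privacy}\\
\text{[Recovery]}\qquad&\HH\bigl(X^{(v)}\bigm|A^{(v)}_{[n]},Q^{(v)}_{[n]}\bigr)=0.\label{eq:recovery}
\end{align}

\begin{definition}
The \emph{rate} of a protocol is $L/D$, where $D$ is the total number of downloaded $q$-ary symbols. The \emph{PLC capacity} $\mathsf{C}_{\textnormal{PLC}}$ is the supremum of the rate over all $\beta$ and all protocols.
\end{definition}

Our converse uses only the inequality $D\geq\sum_j\HH(A_j^{(v)}\mid Q_j^{(v)})$, and our scheme has answers of fixed length. The result is thus the same if $D$ is taken to be the expected download or $\sum_j\HH(A_j^{(v)})$.

\subsection{Background}

We need only the basic properties of the exterior powers $\Ext{t}E$ of an $r$-dimensional vector space $E$. They hold over every field~\cite[Ch.~XIX, \S1]{Lang}. The wedge product is bilinear and associative, and $a\wedge a=0$ and $a\wedge b=-b\wedge a$ for $a,b\in E$. For \emph{any} basis $e_1,\ldots,e_r$ of $E$, the products $e_{i_1}\wedge\cdots\wedge e_{i_t}$ with $i_1<\cdots<i_t$ form a basis of $\Ext{t}E$. Thus $\dim\Ext{t}E=\binom{r}{t}$, with $\Ext{0}E=\F$ and, by convention, $\Ext{-1}E=0$.

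Let $K$ be a hyperplane of $E$ and let $e\in E\setminus K$. Take a basis of $E$ made of $e$ and a basis of $K$, and sort the products by whether they contain $e$. This shows that every element of $\Ext{t}E$ can be written uniquely as
\begin{equation}
\omega+e\wedge\eta,\qquad\omega\in\Ext{t}K,\quad\eta\in\Ext{t-1}K.
\label{eq:split}
\end{equation}

\subsection{MDS-PIR Capacity-Achieving Codes}

\begin{definition}[{\cite[Defs.~10 and 13]{KLRG}}]
\label{def:code}
The code $\mathscr{C}$ is \emph{MDS-PIR capacity-achieving} if there are positive integers $\kappa,\nu$ with $\kappa/\nu=k/n$ and sets $\cI_1,\ldots,\cI_\nu\subseteq[n]$, each containing an information set, such that every $j\in[n]$ lies in exactly $\kappa$ of them.
\end{definition}

Since $\sum_u|\cI_u|=n\kappa=k\nu$, each $\cI_u$ is itself an information set. For an MDS code, one may take the $n$ cyclic intervals of length $k$. From now on we fix $\mathscr{C}$, $\kappa$, $\nu$, and $\cI_1,\ldots,\cI_\nu$ as in Definition~\ref{def:code}.

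\section{Converse Bound}
\label{sec:converse}

\begin{theorem}
\label{thm:converse}
Every PLC protocol for a DSS that uses an $[n,k]$ MDS-PIR capacity-achieving code satisfies
$D\geq L\sum_{i=0}^{r-1}(k/n)^i$.
\end{theorem}

We first record that the databases of an information set answer independently (cf.~\cite[Lem.~1]{BU}).

\begin{lemma}
\label{lem:indep}
For every information set $\cI$, every $v\in[\mu]$, and every $i\in[r]$,
\[
\HH\bigl(A^{(v)}_{\cI}\bigm|Q^{(v)}_{[n]},X^{[i]}\bigr)=\sum_{j\in\cI}\HH\bigl(A^{(v)}_j\bigm|Q^{(v)}_j,X^{[i]}\bigr).
\]
\end{lemma}
\begin{IEEEproof}
The family $C_{\cI}$ is an invertible linear image of the messages, so its members are independent. By linearity, $Y_j=(X^{(1)}g_j,\ldots,X^{(i)}g_j)$ is a function of $C_j$. Moreover, $Y_{\cI}$ and $X^{[i]}$ determine each other. Conditioning on $X^{[i]}$ therefore constrains each $C_j$, $j\in\cI$, separately and leaves them independent. Conditioning also on the queries does not change their distribution, since the queries are independent of the messages. As $A_j^{(v)}$ is a function of $(Q_j^{(v)},C_j)$, the answers from $\cI$ are conditionally independent, and the conditional distribution of $A_j^{(v)}$ involves no query other than $Q_j^{(v)}$.
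\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
For $i\in[0:r]$, let $h_i=\sum_{j=1}^n\HH(A_j^{(v)}\mid Q_j^{(v)},X^{[i]})$. By~\eqref{eq:privacy}, this number does not depend on $v$. Given $i\in[r]$, choose $v=i$ and write $A=A^{(i)}$ and $Q=Q^{(i)}_{[n]}$. Then
\begin{align*}
h_{i-1}&\geq\HH\bigl(A_{[n]}\bigm|Q,X^{[i-1]}\bigr)
\overset{(a)}{=}L+\HH\bigl(A_{[n]}\bigm|Q,X^{[i]}\bigr)\\
&\geq L+\frac1\nu\sum_{u=1}^{\nu}\HH\bigl(A_{\cI_u}\bigm|Q,X^{[i]}\bigr)
\overset{(b)}{=}L+\frac{k}{n}\,h_i.
\end{align*}
Here $(a)$ holds because $X^{(i)}$ is determined by $(A_{[n]},Q)$, has entropy $L$, and is independent of $(Q,X^{[i-1]})$. Step $(b)$ follows from Lemma~\ref{lem:indep} and Definition~\ref{def:code}. Since $D\geq h_0$ and $h_r\geq0$, iterating this inequality proves the theorem.
\end{IEEEproof}

\section{Private Linear Computation From Coded DSSs}
\label{sec:plc}

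We now prove the capacity theorem~\cite[Thm.~4]{OLRK}, with a smaller message length.

\begin{theorem}
\label{thm:main}
Let $f$ messages be stored on $n$ noncolluding databases with an $[n,k]$ MDS-PIR capacity-achieving code over any finite field, and let the matrix of candidate functions have rank $r$. Then
\[
\mathsf{C}_{\textnormal{PLC}}=\Biggl[\sum_{i=0}^{r-1}\Bigl(\frac kn\Bigr)^i\Biggr]^{-1},
\]
which equals $(1-k/n)/(1-(k/n)^r)$ for $k<n$. The capacity is attained with $L=k\nu^r$.
\end{theorem}

By Theorem~\ref{thm:converse}, it remains to construct a scheme with this rate. Let $E=\F^r$, $\beta=\nu^r$, and
\begin{equation}
m_t=\kappa^{r-1-t}(\nu-\kappa)^t,\qquad t\in[0:r-1].
\label{eq:m}
\end{equation}
For $s\in[\beta]$, $h\in[k]$, and $j\in[n]$, define the vectors
\begin{equation}
w_{s,h}=\bigl(X^{(1)}_{s,h},\ldots,X^{(r)}_{s,h}\bigr)\in E,\qquad
c_{s,j}=\sum_{h=1}^k g_{h,j}\,w_{s,h}\in E.
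\label{eq:c}
\end{equation}
Database $j$ obtains $c_{s,j}$ by applying the first $r$ rows of $V$ to its $f$ symbols in stripe $s$. For each $v\in[\mu]$, there is a nonzero linear form $\phi_v\colon E\to\F$ such that $X^{(v)}_{s,h}=\phi_v(w_{s,h})$ for all $s$ and $h$.

\subsection{Query Generation}

A \emph{request of degree $t$} is a list $(\xi_1,\ldots,\xi_\beta)$ of elements of $\Ext{t}E$. Database $j$ answers it with
\begin{equation}
\sum_{s=1}^{\beta}c_{s,j}\wedge\xi_s\;\in\;\Ext{t+1}E.
\label{eq:answer}
\end{equation}
Requests and answers are transmitted in the standard bases of the exterior powers of $\F^r$. A request is thus a $\binom rt\times\beta$ matrix, and its answer consists of $\binom{r}{t+1}$ symbols. A \emph{query} is the matrix obtained by stacking $\kappa m_t$ requests of degree $t$ for $t=0,\ldots,r-1$, in this order. Neither this format nor the rule~\eqref{eq:answer} depends on the desired function.

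Suppose that the user wants $X^{(v)}$. Put $\phi=\phi_v$ and $K=\ker\phi$, and choose $e\in E$ with $\phi(e)=1$. The queries are formed in three steps.

\textbf{\textit{1) Blocks:}} Partition the stripes into blocks. For each $t\in[0:r-1]$ and $u\in[\nu]$, there are $m_t$ blocks of \emph{degree} $t$ and \emph{home} $\cI_u$, each with $\binom{r-1}{t}$ stripes. This uses exactly $\nu\sum_t\binom{r-1}{t}m_t=\nu^r$ stripes. Label the stripes of each block $\cB$ of degree $t$ with a basis $(\omega_s)_{s\in\cB}$ of $\Ext{t}K$.

\textbf{\textit{2) Requests:}} Fix $j\in[n]$. There are $\kappa m_t$ blocks of degree $t$ whose home contains $j$. For $t\geq1$, there are equally many, namely $(\nu-\kappa)m_{t-1}=\kappa m_t$, blocks of degree $t-1$ whose home does not contain $j$. Fix a bijection $\cB\mapsto\cB'$ from the former to the latter, and put $\cB'=\emptyset$ when $t=0$. For each block $\cB$ whose home contains $j$, form the request
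\begin{equation}
\xi_s=\begin{cases}\omega_s&\text{if }s\in\cB,\\ e\wedge\omega_s&\text{if }s\in\cB',\\ 0&\text{otherwise,}\end{cases}
\label{eq:request}
\end{equation}
which has the same degree as $\cB$. Stack these requests into a query $T_j$.

\textbf{\textit{3) Randomization:}} Draw a uniformly random invertible $\beta\times\beta$ matrix $P$, and send $Q_j^{(v)}=T_jP$ to database $j$.

\subsection{Recovery of the Desired Function}

By bilinearity of~\eqref{eq:answer}, the answer to $T_jP$ is the answer that $T_j$ would receive if the messages were $PW^{(1)},\ldots,PW^{(f)}$. It therefore suffices to decode when $P$ is the identity. In general, the same procedure returns $PX^{(v)}$, and the user inverts $P$.\footnote{Given the queries, $P$ is independent of the messages and answers. Adding $P$ to the conditioning in~\eqref{eq:recovery} therefore does not change that entropy.}

Write each $c\in E$ as $c=\phi(c)e+\bar c$ with $\bar c\in K$. For a block $\cB$ of degree $t$ and any $j\in[n]$, define the \emph{signal} and the \emph{interference}
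\[
S_j(\cB)=\sum_{s\in\cB}\phi(c_{s,j})\,\omega_s\in\Ext{t}K,\qquad
N_j(\cB)=\sum_{s\in\cB}\bar c_{s,j}\wedge\omega_s\in\Ext{t+1}K,
\]
and let $N_j(\emptyset)=0$. Since $c\wedge e=-e\wedge\bar c$, the answer to the request~\eqref{eq:request} is
\begin{equation}
\sum_{s\in\cB}c_{s,j}\wedge\omega_s+\sum_{s\in\cB'}c_{s,j}\wedge e\wedge\omega_s
\;=\;N_j(\cB)+e\wedge\bigl(S_j(\cB)-N_j(\cB')\bigr).
\label{eq:key}
\end{equation}
By the uniqueness in~\eqref{eq:split}, the user reads off both $N_j(\cB)$ and $S_j(\cB)-N_j(\cB')$, for every block $\cB$ and every $j$ in its home.

Now $N_j(\cB)$ is obtained from $(c_{s,j})_{s\in\cB}$ by a linear map that does not depend on $j$. By~\eqref{eq:c}, each coordinate of $(N_1(\cB),\ldots,N_n(\cB))$ is therefore a codeword of $\mathscr{C}$. The user knows these codewords on the home of $\cB$, which is an information set. Hence the user knows $N_j(\cB)$ for \emph{all} $j\in[n]$ and all blocks $\cB$.

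Cancelling $N_j(\cB')$ gives $S_j(\cB)$ for every $j$ in the home of $\cB$. Its coordinates in the basis $(\omega_s)_{s\in\cB}$ are $\phi(c_{s,j})=\sum_h g_{h,j}X^{(v)}_{s,h}$. Since the home is an information set, these values determine the rows $s\in\cB$ of $X^{(v)}$. The blocks cover all stripes, so~\eqref{eq:recovery} holds.

\subsection{Privacy}

By~\eqref{eq:split}, the nonzero entries of a request~\eqref{eq:request} of degree $t$ form a basis of $\Ext{t}E$. Different requests to database $j$ are supported on disjoint sets of stripes: a block whose home contains $j$ occurs only once, as $\cB$, and any other block occurs at most once, as $\cB'$. After deleting its zero columns and reordering the others, $T_j$ is thus block diagonal with invertible blocks. In particular, it has full row rank $d=\kappa\sum_t m_t\binom rt$.

Consequently, $T_j$ consists of the first $d$ rows of some invertible matrix $M$, and $Q_j^{(v)}$ consists of the first $d$ rows of $MP\sim P$. The distribution of the query therefore does not depend on $v$. The query is independent of the messages, and the answer is a fixed function of the query and $C_j$, so~\eqref{eq:privacy} holds.

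\subsection{Achievable PLC Rate}

Each database answers $\kappa m_t$ requests of degree $t$. For $k<n$, the binomial theorem and $n\kappa=k\nu$ give
\[
D=n\kappa\sum_{t=0}^{r-1}\binom{r}{t+1}\kappa^{r-1-t}(\nu-\kappa)^t
=k\nu\,\frac{\nu^r-\kappa^r}{\nu-\kappa}
=L\sum_{i=0}^{r-1}\Bigl(\frac kn\Bigr)^i.
\]
For $k=n$, only the term $t=0$ is nonzero, and $D=rL$. In both cases the bound of Theorem~\ref{thm:converse} is met, which proves Theorem~\ref{thm:main}.\hfill$\blacksquare$

\begin{example}
The running example of~\cite[Sec.~V]{OLRK} has a $[4,2]$ code with $\cI_1=\{1,3\}$, $\cI_2=\{2,4\}$, and $(\kappa,\nu)=(1,2)$. Its candidates are $x$, $y$, $x+y$, and $3x+y$, so $r=2$ and $\beta=4$. Write $c_{s,j}=(x_{s,j},y_{s,j})$ and let $\phi=3x+y$. Take $e=(0,1)$, and note that $K$ is spanned by $(-1,3)$. The blocks $\{1\},\{2\}$ have degree $0$ and label $1$, while $\{3\},\{4\}$ have degree $1$ and label $(-1,3)$. Odd stripes have home $\cI_1$, and even stripes have home $\cI_2$. Then
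\[
T_1=T_3=\begin{pmatrix}1&0&0&0\\0&0&-1&0\\0&1&3&0\end{pmatrix},\qquad
T_2=T_4=\begin{pmatrix}0&1&0&0\\0&0&0&-1\\1&0&0&3\end{pmatrix}.
\]
The wedge product of two vectors of $E$ is their determinant, so when $P$ is the identity the answers are
\begin{align*}
j\in\{1,3\}:&\quad x_{1,j},\quad y_{1,j},\quad(3x_{3,j}+y_{3,j})+x_{2,j},\\
j\in\{2,4\}:&\quad x_{2,j},\quad y_{2,j},\quad(3x_{4,j}+y_{4,j})+x_{1,j}.
\end{align*}
The first two symbols of the answers determine stripes $1$ and $2$. The third symbols then yield stripes $3$ and $4$ of the desired function. The rate is $8/12=2/3$, where~\cite{OLRK} obtains $32/48$.
\end{example}

\begin{remark}
The rule~\eqref{eq:answer} is the Koszul differential, and it explains the form of the earlier schemes. Suppose that a request places the standard basis element indexed by a $t$-subset $\mathcal{S}$ on stripe $s(\mathcal{S})$. The coordinate of the answer indexed by $\mathcal{U}=\{v_1<\cdots<v_{t+1}\}$ is then
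\[
\sum_{\ell=1}^{t+1}(-1)^{\ell-1}\,c^{(v_\ell)}_{s(\mathcal{U}\setminus\{v_\ell\}),\,j},
\]
where $c^{(i)}$ is the $i$-th coordinate of $c$. This is an alternating sum with the index pattern of~\cite{SJ-PC,OLRK}. Those schemes use all $\mu$ candidates as coordinates, so the data lie in an $r$-dimensional subspace $E_0$ of $\F^\mu$. Sums of $\tau$ terms then lie in $E_0\wedge\Ext{\tau-1}\F^\mu$. Extending a basis of $E_0$ shows that this space has dimension $\binom\mu\tau-\binom{\mu-r}{\tau}$, which is the number of sums kept by the redundancy lemma~\cite[Lem.~3]{OLRK}. Working in $E_0$ from the start makes that lemma unnecessary. The price is that our queries are general matrices over $\F$ rather than lists of indices and signs, which affects upload and computation but not the rate.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have reproved the PLC capacity theorem of Obead, Lin, Rosnes, and Kliewer for all MDS-PIR capacity-achieving codes, all finite fields, and all sets of nonzero linear candidates. Once the answers are written as wedge products, recovery follows from the identity~\eqref{eq:key} and privacy from the full rank of the queries. The case $k=1$ with the repetition code gives an equally short proof of the theorem of Sun and Jafar for replicated databases, with message length $n^r$.

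\end{document}
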